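\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\title{How Low Can the Scale of Supersymmetry Breaking Be?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the messengers of supersymmetry breaking are weakly coupled, the gaugino
masses are calculable, and cannot be made large without raising the Goldstino
decay constant, $F$. For strongly coupled theories there have been only
estimates. I show that the weak coupling relation survives, as an inequality,
in general gauge mediation. Let $N$ be the largest value of the hidden sector's
contribution to the running of the gauge boson and gaugino kinetic terms. Then,
to leading order in the gauge coupling $\alpha$ and exactly in the hidden
sector, $|m_\lambda|\le 5\alpha N\sqrt F$. If the charged hidden states have
mass at least $M_0$, then also $|m_\lambda|\le 77\alpha NF/M_0$. The derivation
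uses the Goldstino low energy theorem, causality, and the fact that Goldstinos
cannot carry off more energy than is available. The powers of $\alpha$, $F$ and
$M_0$ are those of the minimal model. The numerical coefficients are not claimed
to be optimal.
\end{abstract}

\section{Introduction}

Suppose that the standard model learns of supersymmetry breaking through its own
gauge interactions. Given the gaugino masses, how small can the Goldstino decay
constant be? This question has been approached in three ways.

The first is to assume weak coupling. In the minimal model~\cite{dns}, $n$ pairs
of messengers in the $5+\bar 5$ of $SU(5)$ have mass $M$ and a Yukawa coupling
$h$ to a singlet $S$. The gaugino mass is
\begin{equation}
m_\lambda=\frac{\alpha}{4\pi}\,n\,\frac{hF_S}{M}\,g(x),\qquad x=\frac{hF_S}{M^2}.
\label{mgm}
\end{equation}
The absence of tachyons requires $x\le1$, and then $g\le\ln4$~\cite{martin}.
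Since $F_S\le F$,
\begin{equation}
m_\lambda\le\frac{\alpha}{4\pi}\,n\,\ln4\,\sqrt{hF}.
\label{mgmbound}
\end{equation}
Dine~\cite{dine} argued that weak coupling permits only a narrow class of
variations on this model, and left open what becomes of the mass formula at
strong coupling. The weakly coupled class has since been studied in
detail~\cite{marques,dkss}. Limits on $F$ follow once perturbativity is used to
limit $h$~\cite{sato}.

The second approach is naive dimensional analysis~\cite{luty,ckn}, which for a
strongly coupled theory with one scale suggests
$m_\lambda\sim(\alpha/4\pi)\,n\sqrt{4\pi F}$. Counting of this kind underlies the
usual limits on the gravitino mass~\cite{yyy}, as well as recent composite
models~\cite{agrs}. It is an estimate, however, and does not exclude anything.

The third approach is to look for statements which hold at any coupling. General
gauge mediation~\cite{mss} expresses $m_\lambda$ as a current correlator, but $F$
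does not appear in the formula. Dispersion relations for this correlator,
combined with the operator product expansion, give approximations to
it~\cite{fis}. Tree level unitarity in Goldstino production fails at energies of
order $F/m_\lambda$~\cite{br}, which suggests $m_\lambda\lesssim\sqrt F$, with no
factor of $\alpha$. Closest in spirit to the present work is the exact bound of
Dine, Festuccia and Komargodski~\cite{dfk} on the superpotential, in terms of $F$
and the $R$-axion decay constant. I know of no comparable bound on a soft mass.

Here I derive one. For a general hidden sector,
\begin{equation}
|m_\lambda|\le 5\,\alpha N\sqrt F,\qquad\qquad
|m_\lambda|\le 77\,\alpha N\,\frac{F}{M_0}.
\label{main}
\end{equation}
The quantity $N$, defined in eqn.~\ref{N}, reduces to $n$ for weakly coupled
messengers, and $M_0$ is the threshold for producing charged hidden states.
These bounds have several useful features:
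\begin{itemize}
\item They require no messenger fields, no singlet, and no separation between
the messengers and the sector which breaks supersymmetry.
\item They involve no expansion in hidden sector couplings or in $F/M_0^2$, and
they allow any number of mass scales.
\item The Yukawa coupling of eqns.~\ref{mgm} and~\ref{mgmbound} has been replaced
by a pure number. Apart from $F$, only two-point functions enter.
\end{itemize}
Their drawback is that the numerical coefficients are large. I return to this in
the last section.

\section{A General Hidden Sector}

Following ref.~\cite{mss}, I work to leading order in $\alpha=g^2/4\pi$. The
hidden sector then has a global symmetry. Fix one generator, with current $j_\mu$
and fermionic partner $j_\alpha$. The hypotheses are the usual ones of dispersion
theory:
\begin{itemize}
\item The hidden sector is a local, unitary, relativistic field theory, in a
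stable vacuum which breaks supersymmetry with order parameter $F^2$ (the vacuum
energy density).\footnote{A metastable vacuum is covered to the extent that its
decay can be neglected.} The Goldstino has in and out states obeying the LSZ
reduction formulas, and its pole saturates the supercurrent Ward identity at zero
momentum. There may be other neutral massless particles.
\item The global symmetry is unbroken, and the states created by its currents
have mass at least $M_0>0$. For a non-abelian group this holds whenever the
charged states are massive. It holds for hypercharge if this is embedded in an
unbroken global $SU(5)$.
\item Form factors grow at most as powers of their arguments, and of the inverse
distance to their cuts.
\item The number $N$ below is finite, and the correlator $B$ below vanishes at
large momentum. Both are properties of a theory which approaches a fixed point in
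the ultraviolet~\cite{mss}.
\end{itemize}

The metric is $(+---)$, and
$\{{\cal Q}_\alpha,\bar{\cal Q}_{\dot\alpha}\}=2(P\cdot\sigma)_{\alpha\dot\alpha}$.
Constant overall phases will play no role, and are dropped. For an operator $O$,
write
\begin{equation}
{\cal W}(K;O)=\sum_X(2\pi)^4\delta^4(K-P_X)\,|\langle X|O(0)|0\rangle|^2 .
\end{equation}
If $e$ is a unit polarization vector orthogonal to $K$ and $\xi$ is a spinor, the
spectral densities are defined by
\begin{equation}
{\cal W}(K;e^\mu j_\mu)=2\pi K^2\rho_1(K^2),\qquad
{\cal W}(K;\xi^\alpha j_\alpha)=2\pi\,(\xi\,K\!\cdot\!\sigma\,\bar\xi)\,\rho_{1/2}(K^2).
\label{rho}
\end{equation}
By CPT, $\bar j_{\dot\alpha}$ has the same density as $j_\alpha$.\footnote{I write
spectral measures as densities. Delta functions from stable particles are
allowed.} The functions $\int ds\,\rho_a(s)/(s+Q^2)$ renormalize the gauge boson
and gaugino kinetic terms. Their logarithmic derivatives are
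\begin{equation}
N_a(Q^2)=16\pi^2\int ds\,\frac{Q^2\rho_a(s)}{(s+Q^2)^2},\qquad
N=\sup_{Q^2,\ a=1,\frac12}N_a(Q^2).
\label{N}
\end{equation}
Thus $N_1$ is the hidden sector's contribution to the gauge beta function. For
$n$ weakly coupled pairs $5+\bar5$, the densities $16\pi^2\rho_a$ are at most $n$
and tend to $n$ at high energy, so $N=n$.

The gaugino mass comes from the correlator
$\langle j_\alpha j_\beta\rangle=\epsilon_{\alpha\beta}B(Q^2)$ at Euclidean
momentum $Q$~\cite{mss}:
\begin{equation}
m_\lambda=g^2B(0).
\end{equation}
In the rest frame, each component of $j_\alpha$ or $\bar j_{\dot\alpha}$ has
${\cal W}=2\pi\sqrt s\,\rho_{1/2}$. The Schwarz inequality therefore bounds the
spectral density of $B$:
\begin{equation}
B(0)-B(Q^2)=\int ds\,\frac{Q^2\rho_B(s)}{s(s+Q^2)},\qquad
|\rho_B|\le\sqrt s\,\rho_{1/2}.
\label{rhoB}
\end{equation}

One more quantity is needed. Let $\varepsilon_a(s)$ be the mean fraction of the
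energy carried by outgoing Goldstinos, in the rest frame of a state of mass
$\sqrt s$ created by the current. The average is over the three polarizations for
$a=1$, and over the four components of $j_\alpha$ and $\bar j_{\dot\alpha}$ for
$a=\frac12$. Whatever the dynamics, $0\le\varepsilon_a\le1$. Define
\begin{equation}
I_a(Q^2)=\int ds\,\frac{\rho_a(s)}{(s+Q^2)^{3/2}},\qquad
\hat I_a(Q^2)=\int ds\,\frac{\varepsilon_a(s)\rho_a(s)}{(s+Q^2)^{3/2}}\le I_a(Q^2).
\end{equation}
The next three sections establish that, for every $Q^2>0$,
\begin{equation}
|B(Q^2)|\le\sqrt6\,F\left[64\sqrt{\hat I_1(3Q^2)\,I_{1/2}(Q^2)}
+12\sqrt{I_1(Q^2)\,\hat I_{1/2}(Q^2)}\right].
\label{master}
\end{equation}
Eqn.~\ref{main} will follow in a few lines.

\section{The Goldstino Form Factor}

The link between $B$ and $F$ is the vertex of a Goldstino with the two currents.
This is the off-shell version of the amplitude for a gaugino to decay to a gauge
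boson and a Goldstino.

Fix a null vector $\ell=(1,\hat\ell)$ and a spinor $u$ with
$u\bar u=\ell\cdot\sigma$. Let $a(p)$ annihilate the Goldstino created by the
left-handed field, and let $\bar a(p)$ annihilate the one of opposite helicity,
with relativistic normalization. With ``ex'' standing for ``in'' or ``out,'' the
modes of the asymptotic field along $\ell$ are
\begin{equation}
b^{\rm ex}(\omega)=
\begin{cases}
\omega^{-1/2}\,a^{\rm ex}(\omega\ell), & \omega>0,\\
|\omega|^{-1/2}\,\bar a^{{\rm ex}\,\dagger}(|\omega|\ell), & \omega<0 .
\end{cases}
\end{equation}
The label is unnecessary when $b$ acts directly on the vacuum.

Let the fermionic current inject momentum $k$, with $\ell\cdot k>0$. The
invariant masses of the two currents are
\begin{equation}
s=k^2,\qquad z=(k-\omega\ell)^2=s-2\omega\,\ell\cdot k .
\label{sz}
\end{equation}
I use only the components $\psi=u^\alpha j_\alpha$ and $V=e^\mu j_\mu$. Here $e$
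is a circular polarization orthogonal to $\ell$ and $k$, with the handedness for
which
\begin{equation}
\kappa=u\,(e\cdot\sigma)(k\cdot\bar\sigma)\,u
\end{equation}
is non-zero. Then $|\kappa|=2\sqrt2\,\ell\cdot k$. By Lorentz invariance, every
matrix element below is $\kappa$ times a function of $s$ and $z$. Neither $e$ nor
$\kappa$ changes when $k$ is shifted along $\ell$, so removing this factor does
not affect analyticity in $\omega$. For $s,z<0$, define
\begin{equation}
i\int d^4x\,e^{-ik\cdot x}\,
\langle0|\,[\,b(\omega),\,{\rm T}\,V(0)\psi(x)\}\,|0\rangle=\kappa\,T(s,z).
\end{equation}

As $\omega\to0$, the supercurrent Ward identity replaces $b$ by
$u{\cal Q}/\sqrt2F$. The current multiplet obeys
$\{{\cal Q}_\alpha,j_\beta\}=0$ and
$[{\cal Q}_\alpha,j_\mu]=2(\sigma_{\mu\nu}\partial^\nu j)_\alpha$. Since
$e\cdot k=0$, the variation of $V\psi$ has expectation value $\kappa B$. So
\begin{equation}
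T(-Q^2,-Q^2)=\frac{B(Q^2)}{\sqrt2\,F},
\label{soft}
\end{equation}
up to contact terms, which are polynomial. As a check on the normalization, the
vertex $m_\lambda\kappa/\sqrt2F$ gives the familiar gaugino width
$m_\lambda^5/16\pi F^2$~\cite{fayet,dine}.

The analytic properties follow from the classic argument for a massless
particle~\cite{ggt}. If $\eta$ is the source of the Goldstino field, contracted
with $\bar u$, the reduction formula reads
\begin{equation}
[\,b^{\rm out}(\omega),O(0)\}=\int d^4y\,e^{i\omega\ell\cdot y}\,
\theta(y^0)\,[\eta(y),O(0)\},
\label{lsz}
\end{equation}
up to a polynomial in $\omega$. For $b^{\rm in}$, $\theta(y^0)$ is replaced by
$-\theta(-y^0)$. Now $\ell\cdot y\ge0$ in the forward light cone. So the out
commutator is analytic in the upper half $\omega$ plane, and the in commutator in
the lower half plane.

The same is true if $O$ is, respectively, a retarded or an advanced commutator of
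the currents. When the momentum of one current is held fixed and spacelike, these
two commutators differ only where the other current can create a physical state.
It follows that $T$ is analytic in each of $s$ and $z$, in the plane cut along
the positive axis, when the other variable is negative. The discontinuities are
$2\pi iA$ and $2\pi iD$, where
\begin{align}
\langle0|\,[\,b^{\rm ex}(\omega),V(0)]\;\Pi(k)\,\psi(0)|0\rangle
&=2\pi\kappa\,A^{\rm ex}(s,z), &&s>0,\\
\langle0|V(0)\,\Pi(k-\omega\ell)\,\{b^{\rm ex}(\omega),\psi(0)\}|0\rangle
&=2\pi\kappa\,D^{\rm ex}(s,z), &&z>0,
\end{align}
and $\Pi(K)=(2\pi)^4\delta^4(P-K)$.

These two definitions make sense for all real $\omega$, and eqn.~\ref{lsz}
applies to them as well. At fixed $s>0$, $A^{\rm out}$ and $A^{\rm in}$ are
boundary values from the two half planes of $z$. Expanding the commutator, one
finds three regions:
\begin{itemize}
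\item For $z<0$, the term with $b$ between the currents vanishes, since there is
no state of spacelike momentum. So $A^{\rm out}=A^{\rm in}$, and these are the
boundary values of a single function $A(s,z)$, analytic in the cut $z$ plane.
\item For $0<z<s$, the term with $b$ on the left is the same for in and out. The
other term is $-D^{\rm ex}$, and
\begin{equation}
2\pi\kappa\,D^{\rm ex}=\omega^{-1/2}\,
\langle0|V\,\Pi(k-\omega\ell)\,a^{\rm ex}(\omega\ell)\,\psi|0\rangle .
\label{Dphys}
\end{equation}
\item For $z>s$, $\omega$ is negative, the term with $b$ on the left vanishes,
and
\begin{equation}
2\pi\kappa\,A^{\rm ex}=-|\omega|^{-1/2}\,
\langle0|V\,\bar a^{{\rm ex}\,\dagger}(|\omega|\ell)\,\Pi(k)\,\psi|0\rangle .
\label{Aphys}
\end{equation}
\end{itemize}
In the same way, $D(s,z)$ is analytic in the cut $s$ plane at fixed $z>0$. For
positive $s$ and $z$, on either side of $s=z$,
\begin{equation}
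A^{\rm out}-A^{\rm in}=D^{\rm in}-D^{\rm out}.
\label{jump}
\end{equation}
The point of all this is that in eqns.~\ref{Dphys} and~\ref{Aphys} the Goldstino
operator stands {\it between} the two currents. Such matrix elements can be
bounded without knowing any four-point function.

\section{Energy Conservation}

The inclusive rate at which $O$ produces a Goldstino of momentum $p$ is
\begin{equation}
{\cal N}(a,O)=\sum_X(2\pi)^4\delta^4(K-p-P_X)\,|\langle X|a(p)\,O(0)|0\rangle|^2 .
\end{equation}
Go to the rest frame of $K$, let $E=p^0$, and sum over the components of the
current. The rate is then isotropic, and the definition of $\varepsilon$ reads
\begin{equation}
\frac1{4\pi^2}\int E^2dE\sum_O\left[{\cal N}(a^{\rm out},O)+{\cal N}(\bar a^{\rm out},O)\right]
=\varepsilon\,\sqrt{K^2}\,\sum_O{\cal W}(K;O).
\label{energy}
\end{equation}
This is the analog of the energy sum rule for fragmentation functions. In states
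are covered too, since CPT gives
${\cal N}(a^{\rm in},O)={\cal N}(\bar a^{\rm out},O^\dagger)$ and
${\cal N}(\bar a^{\rm in},O)={\cal N}(a^{\rm out},O^\dagger)$. It is convenient
to write $\|A\|^2=|A^{\rm out}|^2+|A^{\rm in}|^2$, and similarly for $D$.

Consider first $z>s$, where the vector current creates the heavier state. Here
$K=k+|\omega|\ell$ and $K^2=z$. In its rest frame
\begin{equation}
E=|\omega|=\frac{z-s}{2\sqrt z},\qquad|\kappa|^2=8z,\qquad
{\cal W}(k;\psi)=4\pi\sqrt z\,\rho_{1/2}(s).
\end{equation}
The Schwarz inequality applied to eqn.~\ref{Aphys} gives
\begin{equation}
{\cal N}(\bar a^{\rm ex},V^\dagger)\ge
\frac{(2\pi)^2E\,|\kappa|^2|A^{\rm ex}|^2}{{\cal W}(k;\psi)}
=4\pi(z-s)\,\frac{|A^{\rm ex}|^2}{\rho_{1/2}(s)} .
\end{equation}
The out and in cases supply the two helicities in eqn.~\ref{energy}, and the
other polarizations contribute positively. Using
$\sum_O{\cal W}=6\pi z\rho_1(z)$ and $E^2dE=(z-s)^2ds/8z^{3/2}$, we get
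\begin{equation}
\int_0^zds\,\frac{(z-s)^3}{z^3}\,\frac{\|A\|^2}{\rho_{1/2}(s)}
\le48\pi^2\,\varepsilon_1(z)\rho_1(z).
\label{boundA}
\end{equation}

For $z<s$ the roles are reversed. Now $K=k$, $E=\omega=(s-z)/2\sqrt s$, and
$|\kappa|^2=8s$. The spinor $u$ has squared norm $2$, so the normalized component
of the current is $\psi/\sqrt2$. Eqn.~\ref{Dphys} gives
\begin{equation}
{\cal N}(a^{\rm ex},\psi/\sqrt2)\ge
\frac12\,\frac{(2\pi)^2E\,|\kappa|^2|D^{\rm ex}|^2}{2\pi z\rho_1(z)}
=8\pi sE\,\frac{|D^{\rm ex}|^2}{z\rho_1(z)} .
\end{equation}
With $\sum_O{\cal W}=8\pi\sqrt s\,\rho_{1/2}(s)$ and
$E^3dE=(s-z)^3dz/16s^2$, this becomes
\begin{equation}
\int_0^sdz\,\frac{(s-z)^3}{s^2z}\,\frac{\|D\|^2}{\rho_1(z)}
\le64\pi^2\,\varepsilon_{1/2}(s)\rho_{1/2}(s).
\label{boundD}
\end{equation}

\section{The Dispersion Relation}

Suppose, for the moment, that the dispersion relation in $s$ needs no
subtraction. Then eqn.~\ref{soft} gives
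\begin{equation}
|B(Q^2)|\le\sqrt2\,F\int ds\,\frac{|A(s,-Q^2)|}{s+Q^2}.
\label{disp}
\end{equation}
This involves $A$ at spacelike $z$. Energy conservation constrains it at timelike
$z$, and says little near $z=s$, where the Goldstino is soft. One can pass from
one region to the other with an analytic weight, as in the form factor bounds of
Meiman and Okubo~\cite{okubo}. Take
\begin{equation}
w=\frac{16\,y^3y_0}{(y+y_0)^4},\qquad y=\sqrt{s-z},\qquad y_0=\sqrt{s+Q^2},
\end{equation}
with ${\rm Re}\,y\ge0$. This function is analytic except on $z\ge s$, and equals
one at $z=-Q^2$. On the positive axis,
\begin{equation}
|w|^2=\frac{256\,(z-s)^3(s+Q^2)}{(z+Q^2)^4}\quad(z>s),\qquad
w^2=\frac{256\,(s-z)^3}{(s+Q^2)^3(1+t)^8}\quad(z<s),
\label{w}
\end{equation}
where $t=y/y_0$. Cauchy's theorem gives
\begin{equation}
A(s,-Q^2)=\frac1{2\pi i}\int_0^\infty\frac{dz}{z+Q^2}\,{\rm disc}\,(wA).
\label{cauchy}
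\end{equation}
I justify this formula, and the absence of subtractions, at the end of the
section.

For $z>s$ we have $|{\rm disc}(wA)|\le\sqrt2\,|w|\,\|A\|$. For $z<s$, $w$ has no
discontinuity, and eqn.~\ref{jump} gives $|{\rm disc}(wA)|\le\sqrt2\,w\,\|D\|$.
The integral in eqn.~\ref{disp} is therefore at most $T_>+T_<$, where
\begin{equation}
T_>=\frac{\sqrt2}{2\pi}\iint_{z>s}\frac{ds\,dz\;|w|\,\|A\|}{(s+Q^2)(z+Q^2)},\qquad
T_<=\frac{\sqrt2}{2\pi}\iint_{z<s}\frac{ds\,dz\;w\,\|D\|}{(s+Q^2)(z+Q^2)}.
\end{equation}

To bound $T_>$, integrate eqn.~\ref{boundA} against $(z+3Q^2)^{-3/2}$ and apply
the Schwarz inequality to the double integral:
\begin{equation}
T_>^2\le24\,\hat I_1(3Q^2)\int ds\,\frac{256\,\rho_{1/2}(s)}{s+Q^2}
\int_s^\infty dz\,\frac{z^3(z+3Q^2)^{3/2}}{(z+Q^2)^6}.
\end{equation}
Since $z^2(z+3Q^2)\le(z+Q^2)^3$, the last integral is at most
$2(s+Q^2)^{-1/2}$. So
\begin{equation}
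T_>^2\le3\cdot64^2\;\hat I_1(3Q^2)\,I_{1/2}(Q^2).
\label{outer}
\end{equation}

For $T_<$, integrate eqn.~\ref{boundD} against $(s+Q^2)^{-3/2}$. The same step
gives
\begin{equation}
T_<^2\le32\,\hat I_{1/2}(Q^2)\int dz\,\frac{z\,\rho_1(z)}{(z+Q^2)^2}
\int_z^\infty ds\,\frac{256\,s^2}{(s+Q^2)^{7/2}(1+t)^8}.
\end{equation}
Replace $s^2$ by $(s+Q^2)^2$, and change variables using
$s+Q^2=(z+Q^2)/(1-t^2)$ and $t=\sin\theta$. The last integral is at most
$J(z+Q^2)^{-1/2}$, where
\begin{equation}
J=512\int_0^{\pi/2}\frac{\sin\theta\,d\theta}{(1+\sin\theta)^8}
=512\left(\frac{523}{3003}-\frac{952}{6435}\right)<\frac{27}{2}.
\end{equation}
The two fractions are $K_7$ and $K_8$, where
$K_m=\int_0^{\pi/2}d\theta\,(1+\sin\theta)^{-m}$ obeys
$(2m-1)K_m=(m-1)K_{m-1}+1$. Hence
\begin{equation}
T_<^2\le3\cdot12^2\;I_1(Q^2)\,\hat I_{1/2}(Q^2).
\label{inner}
\end{equation}
Eqns.~\ref{disp}, \ref{outer} and~\ref{inner} together give eqn.~\ref{master}.

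These bounds are finite. Indeed,
$(s+Q^2)^{-3/2}=\frac2\pi\int_0^\infty dv\,v^{-1/2}(s+Q^2+v)^{-2}$, so
eqn.~\ref{N} implies
\begin{equation}
I_a(Q^2)\le\frac{N}{16\pi^2}\,\frac2Q .
\label{IN}
\end{equation}

Two points remain. The first is that eqn.~\ref{cauchy} might miss a contribution
from $z=s$ or from infinity. Let $\zeta=1/(z+Q^2)$ and $H=wA/\zeta$. These two
points become the ends of the interval $0<\zeta<1/(s+Q^2)$. The estimates just
made use only boundary values. They show that, for almost every $s$, the
discontinuity of $H$ is integrable along the whole cut, and that both boundary
values of $H$ are integrable on this interval. Also,
$H\simeq A(s,-Q^2)/\zeta$ at large $\zeta$. By polynomial boundedness, $H$ is the
Cauchy transform of its discontinuity, plus possible poles at the two ends.

Such poles cannot occur. Near a pole, the set on which $|H|>L$ would have length
at least a fixed multiple of $1/L$. For an integrable function this length is
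$o(1/L)$. The same holds for its Cauchy transform, by Kolmogorov's
inequality.\footnote{The inequality says that the Hilbert transform of a measure
of total variation $m$ exceeds $L$ in modulus on a set of length at most
$cm/L$~\cite{stein}. Apply it to the part of the measure in a small neighborhood
of the point. The transform of the rest is bounded near the point.} So the poles
are absent, and the coefficient of $1/\zeta$ at infinity is eqn.~\ref{cauchy}.

The second point is the subtractions. For $s,z<0$, let
$T_0(s,z)=\int ds'A(s',z)/(s'-s)$. We have shown that this integral converges
absolutely. It therefore vanishes as $s\to-\infty$ at fixed $z$. By
eqn.~\ref{IN}, it also vanishes as $s=z\to-\infty$. In general
\begin{equation}
T(s,z)=T_0(s,z)+\sum_mt_m(z)\,s^m ,
\end{equation}
with a finite sum. I claim that each $t_m$ is a polynomial.

Take the divided difference of $T$ in $z$, at $r+1$ negative points $z_i$. For
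large enough $r$, the dispersion relation in $z$ gives this as
$\int dz\,\chi(z)D(s,z)$, where $\chi=\prod_i(z-z_i)^{-1}$. Put $s=-R$, and apply
eqn.~\ref{cauchy} to $D$, with $s$ and $z$ exchanged and $R$ in place of $Q^2$.
In the region $s>z$, eqn.~\ref{boundD} with the weight $(s+R)^{-3/2}$ bounds the
square of the contribution by a constant times
\begin{equation}
I_{1/2}(R)\int dz\,\chi^2z\,\rho_1(z)\int_z^\infty ds\,\frac{s^2(z+R)}{(s+R)^{9/2}} .
\end{equation}
In the region $s<z$ we have $w^2\le256(1-s/z)^3$. There eqn.~\ref{boundA}, with
the weight $\chi$, gives a constant times
\begin{equation}
\int dz\,\chi\,\rho_1(z)\;\int dz\,\chi\;\int ds\,\frac{\rho_{1/2}(s)}{(s+R)^2}.
\end{equation}
Both expressions are $O(1/R)$, by eqns.~\ref{N} and~\ref{IN}. So the divided
difference of $T$ vanishes as $s\to-\infty$, as does that of $T_0$. The divided
difference of each $t_m$ must then be zero for all choices of the $z_i$, which
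proves the claim.

It follows that $B(Q^2)-\sqrt2F\,T_0(-Q^2,-Q^2)$ is a polynomial, contact terms
included. Both terms vanish at large $Q^2$, so the polynomial is zero. This
establishes eqn.~\ref{disp}, and with it eqn.~\ref{master}.

\section{The Scale of Supersymmetry Breaking}

Inserting eqn.~\ref{IN} in eqn.~\ref{master}, we find
\begin{equation}
|B(Q^2)|\le\frac{N}{16\pi^2}\,2\sqrt6\left(\frac{64}{3^{1/4}}+12\right)\frac FQ
\le\frac{N}{16\pi^2}\,\frac{300\,F}{Q}.
\end{equation}
Physics at momenta above $Q$ can thus contribute only an amount of order $F/Q$,
however strongly coupled it is. Lower momenta are controlled by
eqn.~\ref{rhoB}. Introducing a Feynman parameter,
\begin{equation}
|B(0)-B(Q^2)|\le\int ds\,\frac{Q^2\rho_{1/2}(s)}{\sqrt s\,(s+Q^2)}
=\frac{Q^2}2\int_0^1\frac{dv}{\sqrt{1-v}}\,I_{1/2}(vQ^2)
\le\frac{N}{16\pi^2}\,\pi Q .
\end{equation}
Adding the two, and choosing $Q^2=300F/\pi$,
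\begin{equation}
|m_\lambda|\le\frac{\alpha}{4\pi}\,N\cdot2\sqrt{300\pi F}<5\,\alpha N\sqrt F .
\label{first}
\end{equation}
This is the first of eqns.~\ref{main}.

For the second, let $Q\to0$ in eqn.~\ref{master}. Above threshold,
$s+M_0^2/2\le\frac32s$. So
$I_a(0)\le(\frac32)^{3/2}I_a(M_0^2/2)\le(N/16\pi^2)\,3\sqrt3/M_0$, and
\begin{equation}
|m_\lambda|\le\frac{\alpha}{4\pi}\,N\cdot684\sqrt2\,\frac{F}{M_0}
<77\,\alpha N\,\frac F{M_0}.
\label{second}
\end{equation}

Eqns.~\ref{second} and~\ref{first} are what becomes of eqns.~\ref{mgm}
and~\ref{mgmbound} at arbitrary coupling. The comparison also shows that the
powers of $\alpha$, $F$ and $M_0$ are those already found in the minimal model.
Several consequences are immediate:
\begin{itemize}
\item A gaugino mass sets a lower limit on the scale of supersymmetry breaking,
$\sqrt F\ge|m_\lambda|/5\alpha N$, and so on the gravitino mass,
$m_{3/2}=F/\sqrt3M_P$. The ratio $m_\lambda/\alpha$ does not run at one loop. For
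a gluino mass of $2$ TeV and $\alpha_3=0.085$, the limits are
$\sqrt F\ge4.7\ {\rm TeV}/N$ and $m_{3/2}\ge5\times10^{-3}\ {\rm eV}/N^2$.
\item If $F$ and $m_\lambda$ are both measured, there must be charged hidden
states with mass below $77\alpha NF/|m_\lambda|$.
\item A hidden sector cannot generate a gaugino mass without radiating
Goldstinos. Eqn.~\ref{master} puts a lower limit on a weighted average of the
energy fractions $\varepsilon_a$.
\end{itemize}

Some cautions are in order. The coefficient in eqn.~\ref{first} is about
seventeen times the estimate from naive dimensional analysis. So while the factor
of $\alpha$ is proved to survive at strong coupling, the bound is too weak to
show that the accompanying $1/4\pi$ does. For the gluino with $N=4$, it is
numerically no stronger than the rough requirement $m_\lambda\lesssim\sqrt F$. It
is more restrictive for small $N$, and for the wino and bino. Also, $N$ is the
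peak value of the running. In a strongly coupled theory this may exceed the
ultraviolet value, which is the one limited by perturbative unification. Finally,
I have not bounded the scalar masses, which involve an integral over the momenta
of the current correlators.

There is room to lower the coefficients. I have used only one helicity amplitude,
and have allowed it to absorb all of the available energy, although supersymmetry
requires other channels to take a share. It would be interesting to know how
close to dimensional analysis the bound can be brought by including them.

\begin{thebibliography}{99}

\bibitem{dns} M.~Dine, A.~E.~Nelson and Y.~Shirman, Phys. Rev. D51 (1995) 1362;
M.~Dine, A.~E.~Nelson, Y.~Nir and Y.~Shirman, Phys. Rev. D53 (1996) 2658.

\bibitem{martin} S.~P.~Martin, hep-ph/9608224.

\bibitem{dine} M.~Dine, ``What is the Scale of Supersymmetry Breaking?,'' in
Proceedings of the Fourth International Conference on Supersymmetry (SUSY96).

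\bibitem{marques} D.~Marqu\'es, arXiv:0901.1326.

\bibitem{dkss} T.~T.~Dumitrescu, Z.~Komargodski, N.~Seiberg and D.~Shih,
arXiv:1003.2661.

\bibitem{sato} R.~Sato and K.~Yonekura, arXiv:0912.2802.

\bibitem{luty} M.~A.~Luty, hep-ph/9706235.

\bibitem{ckn} A.~G.~Cohen, D.~B.~Kaplan and A.~E.~Nelson, hep-ph/9706275.

\bibitem{yyy} T.~T.~Yanagida, N.~Yokozaki and K.~Yonekura, arXiv:1206.6589;
M.~Ibe and T.~T.~Yanagida, arXiv:1608.01610.

\bibitem{agrs} K.~Agashe, G.~F.~Giudice, R.~Rattazzi and R.~Sundrum,
arXiv:2609.26413.

\bibitem{mss} P.~Meade, N.~Seiberg and D.~Shih, arXiv:0801.3278.

\bibitem{fis} J.-F.~Fortin, K.~Intriligator and A.~Stergiou, arXiv:1109.4940.

\bibitem{br} T.~Bhattacharya and P.~Roy, Phys. Rev. Lett. 59 (1987) 1517.

\bibitem{dfk} M.~Dine, G.~Festuccia and Z.~Komargodski, arXiv:0910.2527.

\bibitem{fayet} P.~Fayet, Phys. Lett. B70 (1977) 461.

\bibitem{ggt} M.~Gell-Mann, M.~L.~Goldberger and W.~E.~Thirring, Phys. Rev. 95
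(1954) 1612. For asymptotic fields of massless fermions, see D.~Buchholz,
Commun. Math. Phys. 42 (1975) 269.

\bibitem{okubo} N.~N.~Meiman, Sov. Phys. JETP 17 (1963) 830; S.~Okubo,
Phys. Rev. D3 (1971) 2807. See also C.~G.~Boyd, B.~Grinstein and R.~F.~Lebed,
Phys. Rev. Lett. 74 (1995) 4603.

\bibitem{stein} E.~M.~Stein, {\it Singular Integrals and Differentiability
Properties of Functions} (Princeton University Press, 1970), chapter II.

\end{thebibliography}

\end{document}
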